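\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\ent}{ent}

\begin{document}
\title[Garden of Eden theorem and Myhill property]{A Garden of Eden theorem for all strongly irreducible subshifts, and the Myhill property without specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an amenable group. We prove that a cellular automaton on a strongly irreducible subshift over $G$ is surjective if and only if it has no mutually erasable patterns, and if and only if it is injective on at least one homoclinicity class. No finite type or Markov hypothesis is needed, and the second criterion holds for all expansive actions with weak specification. We also prove the Myhill property under a hypothesis much weaker than specification: each pattern can be inserted in every configuration within a window depending arbitrarily on the pattern. Over $\Z^d$, we determine exactly for which sizes of these windows the two criteria remain valid.
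\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. By a \emph{$G$-system} we mean a nonempty compact Hausdorff space $X$ with a continuous action of $G$. An \emph{endomorphism} of $X$ is a continuous equivariant map $\tau\colon X\to X$. We shall deal with expansive systems (see Section~\ref{s:background} for the terminology). The basic examples are the nonempty \emph{subshifts}, that is, the closed subsets of $A^G$, with $A$ finite, which are invariant under the shift $gx(h)=x(g^{-1}h)$. Their endomorphisms are the \emph{cellular automata}. Two configurations in a subshift are \emph{homoclinic} when they differ at only finitely many sites, and this equivalence relation extends to all expansive systems. An endomorphism is \emph{pre-injective} if it is injective on every homoclinicity class. The system has the \emph{Myhill property} if all its pre-injective endomorphisms are surjective, and the \emph{Moore property} if all its surjective endomorphisms are pre-injective.

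Let $\tau$ be a cellular automaton on a subshift $X$. Two distinct patterns occurring in $X$, with the same finite support, are \emph{mutually erasable} if replacing either of them by the other, in any configuration of $X$, always gives a configuration of $X$ with the same image under $\tau$. A pre-injective cellular automaton has no such patterns. The converse is true for subshifts of finite type, but not in general.

By the Garden of Eden theorem of Moore \cite{moore} and Myhill \cite{myhill}, extended to amenable groups in \cite{cms}, full shifts have both properties. Fiorenzi \cite{fiorenzi-strongly} proved the same for strongly irreducible subshifts of finite type over finitely generated amenable groups. Ceccherini-Silberstein and Coornaert \cite[Theorem 1.1]{cc} then showed that \emph{every strongly irreducible subshift over an amenable group has the Myhill property}. Li \cite{li} generalized their theorem to expansive actions with weak specification. See \cite{cc-uniform} for uncountable groups, and \cite{huang} for a version for $m$-expansive semigroup actions, which also assumes weak specification. In these theorems pre-injectivity is sufficient for surjectivity but not necessary, since the even subshift fails to have the Moore property \cite{fiorenzi-sofic}. Doucha \cite{doucha} obtained the Moore property by adding the strong topological Markov property to Li's hypotheses.

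We improve the theorem of \cite{cc} in two ways. First, we weaken the hypothesis on $\tau$ to one which is necessary and sufficient.

\begin{theorem}\label{t:goe}
Let $G$ be an amenable group and let $X$ be an expansive $G$-system with weak specification, for instance a nonempty strongly irreducible subshift. For an endomorphism $\tau$ of $X$, the following conditions are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\tau$ is surjective;
\item $\tau$ is injective on at least one homoclinicity class;
\item {\rm(when $G$ is countable)} the points on whose homoclinicity class $\tau$ is injective form a dense $G_\delta$ subset of $X$;
\item {\rm(when $X$ is a subshift)} $\tau$ has no mutually erasable patterns.
\end{enumerate}
\end{theorem}

For countable $G$, the implication (b)~$\Rightarrow$~(a) is due to Li \cite[Propositions 3.1 and 3.2]{li}. The main new points are that (a) implies (b) and (c), and that (d) implies (a), without any Markov hypothesis. For sofic subshifts over $\Z$, they are close to the classical description of finite-to-one codes by the absence of diamonds \cite[Chapter 8]{lind-marcus}.

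Second, we weaken the hypothesis on $X$. Say that a subshift $X$ has the \emph{insertion property} if, for every pattern $p$ occurring in $X$, there is a finite set $K\subset G$ such that every configuration of $X$ can be changed, inside $K$ only, into a configuration of $X$ in which $p$ appears somewhere in $K$. Definition~\ref{d:insertion} covers general expansive systems. In a strongly irreducible subshift, $K$ exceeds the support of $p$ by a margin independent of $p$, and the position of $p$ can be prescribed. We ask for neither.

\begin{theorem}\label{t:myhill}
Let $G$ be an amenable group. Every expansive $G$-system $X$ with the insertion property has the Myhill property. Moreover, if $G$ is countable, every surjective endomorphism of $X$ satisfies condition {\rm(c)} of Theorem~\ref{t:goe}.
\end{theorem}

This contains the Myhill property as established in \cite{cc,li,cc-uniform}, as well as Fiorenzi's result for irreducible sofic subshifts over $\Z$ \cite{fiorenzi-sofic}. Both of Doucha's hypotheses can also be weakened.

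\begin{corollary}\label{c:tmp}
Let $G$ be an amenable group and let $X$ be an expansive $G$-system with the insertion property and the topological Markov property of \cite{bgl}. Then an endomorphism of $X$ is surjective if and only if it is pre-injective.
\end{corollary}

The proofs in \cite{cc,li,cc-uniform} show that pre-injective maps preserve entropy, and this step requires the margin to be negligible with respect to a F\o lner set. We bypass it by counting the finite perturbations of a point instead of the patterns (Proposition~\ref{p:deficit}). In the Moore direction, we show that entropy drops as soon as every point has two perturbations, within a fixed window, with the same image (Proposition~\ref{p:drop}).

One would like to merge the two theorems, and have the equivalences of Theorem~\ref{t:goe} under the insertion property alone. This is impossible, and over $\Z^d$ there is an exact threshold. Let $R$ be a nondecreasing map from the positive integers to themselves with $R(n)\geq n$. A nonempty subshift $X$ over $\Z^d$ \emph{inserts at rate $R$} if there is a constant $C\geq 1$ such that, for each pattern $p$ of $X$ supported by a cube of side $n$, every cube of side at least $CR(n)$ can serve as the set $K$ above.

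\begin{theorem}\label{t:threshold}
Let $d\geq1$ and let $R$ be as above.
\begin{enumerate}[{\rm (i)}]
\item If $\sum_n n^{d-1}/R(n)^d=\infty$, then conditions {\rm(a)--(d)} of Theorem~\ref{t:goe} are equivalent for every cellular automaton on a subshift over $\Z^d$ which inserts at rate $R$.
\item If $\sum_n n^{d-1}/R(n)^d<\infty$, then some subshift over $\Z^d$ which inserts at rate $R$ admits a non-surjective cellular automaton satisfying {\rm(b)}, {\rm(c)} and {\rm(d)}.
\end{enumerate}
\end{theorem}

Thus windows of side $n(\log n)^\beta$ are admissible exactly when $\beta\leq 1/d$, whereas the Myhill property holds at every rate.

Section~\ref{s:background} fixes the notation. Section~\ref{s:insertion} discusses the insertion property and gives examples. The two counting arguments are in Section~\ref{s:counting}. Theorems~\ref{t:goe} and~\ref{t:myhill} and Corollary~\ref{c:tmp} are deduced in Section~\ref{s:proofs}, and Theorem~\ref{t:threshold} is proved in Section~\ref{s:Zd}.

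\section{Background material}\label{s:background}

\subsection{Expansive systems}
Let $X$ be a $G$-system. For a continuous pseudometric $\sigma$ on $X$, an element $g\in G$ and a subset $\Omega\subset G$, we put
\[
\sigma_g(x,y)=\sigma(g^{-1}x,g^{-1}y),\qquad \sigma_\Omega=\sup_{g\in\Omega}\sigma_g,\qquad \sigma_\varnothing=0.
\]
The system is \emph{expansive} if it carries a continuous pseudometric $\rho$ such that $\rho_G(x,y)\leq1$ implies $x=y$. For metrizable $X$ this is the usual notion, after rescaling. We fix such a $\rho$. On a subshift we take $\rho(x,y)=2$ if $x(1_G)\neq y(1_G)$, and $\rho(x,y)=0$ otherwise. For $Y\subset A^G$ we write $Y_\Omega=\{y|_\Omega:y\in Y\}$.

As the finite set $\Omega$ increases, the compact sets $\{\rho_\Omega\leq1\}\subset X\times X$ decrease to the diagonal. Hence the sets $\{y:\rho_\Omega(x,y)\leq 1\}$ form a base of neighborhoods of $x$. For the same reason, given a continuous pseudometric $\sigma$ and $\eta>0$, there is a finite symmetric set $S\ni1_G$ such that $\rho_S(x,y)\leq1$ implies $\sigma(x,y)\leq\eta$. We then say that $S$ is \emph{adapted to $(\sigma,\eta)$}. For every $\Omega\subset G$, such a set satisfies
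\begin{equation}\label{e:adapted}
\begin{aligned}
\rho_{\Omega S}(x,y)\leq1&\ \Longrightarrow\ \sigma_\Omega(x,y)\leq\eta,\\
\rho_{G\setminus\Omega}(x,y)\leq1&\ \Longrightarrow\ \sigma_{G\setminus\Omega S}(x,y)\leq\eta.
\end{aligned}
\end{equation}

The system has \emph{weak specification} if for every $\varepsilon>0$ there is a finite set $\Delta\ni1_G$ with the following property. Given finitely many points $x_i\in X$ and finite sets $\Omega_i\subset G$ with $\Omega_i\Delta\cap\Omega_k=\varnothing$ for $i\neq k$, some $x\in X$ satisfies $\rho_{\Omega_i}(x,x_i)\leq\varepsilon$ for all $i$. By compactness, the family and its members may then be infinite. For subshifts, this is strong irreducibility (see \cite[Proposition A.1]{li} and \cite[Proposition 6.7]{cc-uniform}).

\subsection{Homoclinic points}
Points $x,y\in X$ are \emph{homoclinic} if, for each $\varepsilon>0$, one has $\rho_g(x,y)\leq\varepsilon$ for all but finitely many $g$. For finite $K\subset G$, let
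\[
B_K(x)=\{y\in X:\rho_{G\setminus K}(x,y)\leq1/2\}.
\]
In a subshift, these are the configurations which agree with $x$ outside $K$. By \eqref{e:adapted}, the homoclinicity class of $x$ is the directed union of the sets $B_K(x)$. The relation $y\in B_K(x)$ is closed and symmetric, and $gB_K(x)=B_{gK}(gx)$.

For $Y\subset X$, let $s_\eta(Y,K)$ be the largest cardinality of a subset of $Y$ whose points are at mutual $\rho_K$-distance greater than $\eta$. Fix a partition of $X$ into $N$ sets of $\rho$-diameter at most $1/2$. Its translates cut $X$ into at most $N^{|K|}$ sets of $\rho_K$-diameter at most $1/2$. By expansivity, distinct points of $B_K(x)$ are at $\rho_K$-distance greater than $1$, so that
\begin{equation}\label{e:finite}
|B_K(x)|\leq s_1(X,K)\leq N^{|K|}.
\end{equation}
We put
\[
a(K)=\min_{x\in X}|B_K(x)|,\qquad b(K)=\max_{x\in X}|B_K(x)|.
\]

The next lemma, which is obvious for subshifts, says that the errors caused by well separated perturbations do not add up. Expansivity plays a similar role in \cite{bgl}, where it makes Markov properties uniform.

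\begin{lemma}\label{l:chain}
Let $0<\eta\leq1/4$, let $S$ be adapted to $(\rho,\eta)$, and let $K\subset G$ be finite. Suppose that $t_1KS,\dots,t_mKS$ are pairwise disjoint and that $x_i\in B_{t_iK}(x_{i-1})$ for $1\leq i\leq m$. Then $\rho_g(x_0,x_m)\leq\eta$ for all $g\notin\bigcup_i t_iKS$, and $\rho_{t_iK}(x_i,x_m)\leq\eta$ for all $i$.
\end{lemma}

\begin{proof}
We prove the first assertion by induction on $m$, the case $m=0$ being trivial. Let $g\notin\bigcup_i t_iK$. Choose $i$ such that $g\notin t_kKS$ for all $k\neq i$. The induction hypothesis, applied to $x_0,\dots,x_{i-1}$ and to $x_i,\dots,x_m$, gives
\[
\rho_g(x_0,x_m)\leq\eta+\rho_g(x_{i-1},x_i)+\eta\leq1.
\]
We conclude by \eqref{e:adapted}. The second assertion follows from the first, applied to $x_i,\dots,x_m$.
\end{proof}

\subsection{Amenable groups and entropy}
The group $G$ is \emph{amenable} if it has a \emph{F\o lner net}, that is, a net $\FF=(F_j)$ of nonempty finite subsets with $|F_jE\setminus F_j|=o(|F_j|)$ for every finite $E\subset G$. The \emph{entropy} of a nonempty closed invariant subset $Y$ of an expansive system is then the finite number
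\[
\ent_\FF(Y)=\limsup_j\frac{\log s_1(Y,F_j)}{|F_j|}.
\]

\begin{lemma}\label{l:boundary}
Let $L\ni 1_G$ be finite and let $\eta>0$. Then
\[
b(F_jL)\leq e^{o(|F_j|)}\,b(F_j)\quad\text{and}\quad s_\eta(X,F_jL)\leq e^{o(|F_j|)}\,s_1(X,F_j).
\]
\end{lemma}

\begin{proof}
Let $S$ be adapted to $(\rho,\min(\eta,1/4))$ and put $D=F_jLS\setminus F_j$. Cut $X$ into at most $N^{|D|}=e^{o(|F_j|)}$ pieces of $\rho_D$-diameter at most $1/2$, and let $y,y'$ lie in the same piece. If $y,y'\in B_{F_jL}(x)$, then $y'\in B_{F_j}(y)$ by \eqref{e:adapted}. If $\rho_{F_jL}(y,y')>\eta$, then $\rho_{F_jLS}(y,y')>1$, whence $\rho_{F_j}(y,y')>1$. Both inequalities follow.
\end{proof}

We also need a standard consequence of the existence of tilings \cite[Subsection 2.6]{cc}.

\begin{lemma}\label{l:tiles}
For every nonempty finite $E\subset G$ there is $\alpha>0$ such that, for all large $j$, the set $F_j$ contains at least $\alpha|F_j|$ pairwise disjoint sets of the form $tE$ with $t\in G$. \qed
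\end{lemma}

\section{General properties of systems with the insertion property}\label{s:insertion}

\begin{definition}\label{d:insertion}
An expansive $G$-system $X$ has the \emph{insertion property} if, for every nonempty open set $U\subset X$, there is a finite set $K\subset G$ such that $B_K(x)$ meets $\bigcup_{k\in K}kU$ for all $x\in X$. It has \emph{homogeneous growth} if $b(F_j)\leq e^{o(|F_j|)}a(F_j)$ along some F\o lner net $(F_j)$.
\end{definition}

Since cylinders form a base of the topology, this agrees for subshifts with the definition given in the introduction.

\begin{proposition}\label{p:spec}
Let $G$ be amenable. An expansive $G$-system with weak specification has the insertion property and homogeneous growth.
\end{proposition}

\begin{proof}
Take $\Delta$ corresponding to $\varepsilon=1/2$. For finite $\Omega\subset G$ and $x,u\in X$, there is $y\in B_{\Omega\Delta}(x)$ with $\rho_\Omega(y,u)\leq1/2$. If $\Omega\ni 1_G$ is large enough, this forces $y$ into a prescribed neighborhood of $u$, which proves the insertion property. Letting $u$ run over a separated set, we also get $a(\Omega\Delta)\geq s_1(X,\Omega)$. If $(F_j)$ is a F\o lner net, then so is $(F_j\Delta)$, and \eqref{e:finite} and Lemma~\ref{l:boundary} give
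\[
b(F_j\Delta)\leq s_1(X,F_j\Delta)\leq e^{o(|F_j|)}s_1(X,F_j)\leq e^{o(|F_j|)}a(F_j\Delta).\qedhere
\]
\end{proof}

\begin{example}
The product of a minimal subshift and a strongly irreducible one has the insertion property. So does every irreducible sofic subshift over $\Z$. Indeed, in a finite strongly connected graph, every sufficiently long path can be replaced by one with the same length and endpoints which contains a prescribed finite path.
\end{example}

\begin{example}
Let $f(n)=\lceil\sqrt n\,\rceil$, so that $f(|k-l|)$ is a metric on $\Z$. Let $X\subset\{-1,0,1\}^\Z$ consist of the sequences of increments of the maps $H\colon\Z\to\Z$ with $|H(k)-H(l)|\leq f(|k-l|)$ for all $k,l$. It contains words of length $n$ and sum $f(n)$. Joining two of them across a gap of length $m$ requires $2f(n)\leq f(m)+f(2n+m)$, so $m$ must grow linearly with $n$. In particular $X$ is not strongly irreducible.

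However, $X$ inserts at rate $R(n)=n$. Let $H,H'$ be two maps as above. For $|k|,|l|\geq81n$ we have $\sqrt{|k|}+\sqrt{|l|}-\sqrt{|k|+|l|}\geq5\sqrt n$, and therefore
\[
f(|k-l|)+f(n)\leq f(|k-i|)+f(|l-i'|)\qquad(0\leq i,i'\leq n).
\]
Hence the intervals with center $H(k)-H'(i)$ and radius $f(|k-i|)$ meet pairwise, and so they contain a common integer $c$. The partial map $H''$ equal to $H$ on $\{|k|\geq81n\}$ and to $H'+c$ on $\{0,\dots,n\}$ satisfies the defining inequalities. It extends to $\Z$ by McShane's formula $l\mapsto\min_k(H''(k)+f(|k-l|))$.
\end{example}

\begin{example}
In Theorem~\ref{t:myhill}, the window $K$ cannot be allowed to depend on $x$. Consider the following variant of an example of Weiss \cite{weiss}. Let $X\subset\{0,1,2\}^\Z$ consist of the sequences with at most one $1$, at most one $2$, and no $2$ to the left of a $1$. All its points are homoclinic. Moving the $2$ one step to the right is an injective cellular automaton whose image omits the word $12$. Amenability cannot be dropped either, even for full shifts \cite{bartholdi}.
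\end{example}

The following notion links the conditions of Theorem~\ref{t:goe}.

\begin{definition}
Let $\tau$ be an endomorphism of an expansive $G$-system $X$. For finite $K\subset G$, let $Z_K$ be the set of $x\in X$ such that $\tau$ is not injective on $B_K(x)$. We call $\tau$ \emph{collapsing} if $Z_K=X$ for some $K$.
\end{definition}

Clearly a collapsing endomorphism is injective on no homoclinicity class.

\begin{proposition}\label{p:dichotomy}
Let $\tau$ be an endomorphism of an expansive $G$-system $X$ with the insertion property.
\begin{enumerate}[{\rm (i)}]
\item If $\tau$ is not collapsing, then every $Z_K$ is closed and nowhere dense.
\item If $G$ is countable, each of the conditions {\rm(b)} and {\rm(c)} of Theorem~\ref{t:goe} holds if and only if $\tau$ is not collapsing.
\item If $X$ is a subshift, then $\tau$ is collapsing if and only if it has mutually erasable patterns.
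\end{enumerate}
\end{proposition}

\begin{proof}
(i) The set $Z_K$ is a projection of the compact set of triples $(x,y,y')$ with $y,y'\in B_K(x)$, $\rho_K(y,y')\geq1$ and $\tau(y)=\tau(y')$. It is therefore closed. Suppose that it contains a nonempty open set $U$. Let $K_0$ be given by the insertion property for $U$, and let $S$ be adapted to $(\rho,1/2)$. For any $x\in X$ there are $k\in K_0$ and $y\in B_{K_0}(x)\cap kU$. Then $\tau$ is not injective on $B_{kK}(y)$, and this set is contained in $B_{(K_0\cup K_0K)S}(x)$ by \eqref{e:adapted}. Thus $\tau$ is collapsing.

(ii) The set in condition (c) is $X\setminus\bigcup_KZ_K$, so this follows from (i) and Baire's theorem.

(iii) If $p,q\in X_\Omega$ are mutually erasable, then $Z_\Omega$ contains the cylinder defined by $p$, and $\tau$ is collapsing by (i). For the converse we use a minimality argument, in the spirit of Bertrand's construction of synchronizing words \cite{bertrand}. Suppose that $Z_K=X$ and choose $x$ with $|B_K(x)|=a(K)$. Writing a pattern of $A^K\setminus(B_K(x))_K$ into $x$ gives a configuration outside $X$, and this is detected on a finite set. So there is a finite $\Omega\supset K$ such that
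\[
(B_K(x'))_K\subset(B_K(x))_K
\]
for every $x'\in X$ which agrees with $x$ on $\Omega\setminus K$. By the choice of $x$, this inclusion is an equality. Enlarge $\Omega$ so that it contains $KM^{-1}M$, where $M$ is a finite set such that $\tau(y)(g)$ depends only on $y|_{gM}$. Take distinct $y,y'\in B_K(x)$ with $\tau(y)=\tau(y')$. By the equality just proved, each of $y|_\Omega$ and $y'|_\Omega$ can always be replaced by the other within $X$. Every set $gM$ either misses $K$ or lies in $\Omega$, so the replacement does not change the image under $\tau$.
\end{proof}

\section{Counting homoclinic points}\label{s:counting}

Throughout this section, $G$ is amenable, $\FF=(F_j)$ is any F\o lner net, $X$ is an expansive $G$-system and $\tau$ is an endomorphism of $X$. Here and in Section~\ref{s:proofs}, we write
\[
\sigma(x,y)=\rho(\tau(x),\tau(y)).
\]
By equivariance, $\sigma_\Omega(x,y)=\rho_\Omega(\tau(x),\tau(y))$ for all $\Omega\subset G$.

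The summation over sets of tiles in the next proof follows \cite[Proposition 3.1]{li}. We carry it out inside a single homoclinicity class.

\begin{proposition}\label{p:deficit}
Suppose that $X$ has the insertion property and that $\tau$ is not surjective. Then there is $\gamma>0$ such that, for all large $j$ and all $x\in X$,
\[
|\tau(B_{F_j}(x))|\leq e^{-\gamma|F_j|}\,b(F_j).
\]
\end{proposition}

\begin{proof}
Put $Y=\tau(X)$ and pick $u\in X\setminus Y$. As $Y$ is closed, there is a finite $\Omega$ with $\rho_\Omega(u,y)>1$ for all $y\in Y$. Let $K_0$ be given by the insertion property for the open set $\{x:\rho_\Omega(x,u)<1/4\}$, and put $K=K_0\cup K_0\Omega$. Since $Y$ is invariant, we can choose for each $x\in X$ a point $\phi(x)\in B_K(x)$ with $\rho_K(\phi(x),y)>3/4$ for all $y\in Y$. For $t\in G$, put $\phi_t(x)=t\phi(t^{-1}x)$. Then
\begin{equation}\label{e:far}
\phi_t(x)\in B_{tK}(x)\quad\text{and}\quad\rho_{tK}(\phi_t(x),y)>3/4\ \text{ for all }y\in Y.
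\end{equation}
As $x\in B_{tK}(\phi_t(x))$, the fibers of $\phi_t$ have at most $c=N^{|K|}$ elements, by \eqref{e:finite}.

Let $S$ be adapted to both $(\rho,1/4)$ and $(\sigma,1/4)$. By Lemma~\ref{l:tiles}, for large $j$ the set $F=F_j$ contains disjoint sets $t_1KS,\dots,t_mKS$ with $m\geq\alpha|F|$. For $D\subset\{1,\dots,m\}$, let $\phi_D$ be the composite of the maps $\phi_{t_i}$, $i\in D$, applied in increasing order of $i$.

Let $y\in Y$. By Lemma~\ref{l:chain} and \eqref{e:far}, the $\rho_{t_iK}$-distance from $\phi_D(y)$ to $Y$ is at most $1/4$ if $i\notin D$, and at least $1/2$ if $i\in D$. Hence the sets $\phi_D(Y)$ are pairwise disjoint.

Now fix $x\in X$ and put $P=\tau(B_F(x))$. For $y\in P$, we have $\rho_{G\setminus FS}(y,\tau(x))\leq1/4$ by \eqref{e:adapted}, and $\rho_{G\setminus F}(\phi_D(y),y)\leq1/4$ by Lemma~\ref{l:chain}. Thus $\phi_D(P)\subset B_{FS}(\tau(x))$ for all $D$, and
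\[
b(FS)\geq\sum_D|\phi_D(P)|\geq\sum_Dc^{-|D|}|P|=(1+c^{-1})^m|P|.
\]
By Lemma~\ref{l:boundary}, any positive $\gamma<\alpha\log(1+c^{-1})$ has the required property.
\end{proof}

The second estimate uses no hypothesis on $X$ other than expansivity.

\begin{proposition}\label{p:drop}
If $\tau$ is collapsing, then $\ent_\FF(\tau(X))<\ent_\FF(X)$.
\end{proposition}

\begin{proof}
We start from a set of points with separated images and enlarge it by a fixed factor at each tile of a F\o lner set.

\smallskip
\emph{Step 1: the constants.} Take $K\ni1_G$ with $Z_K=X$. For each $x$, choose distinct points $\phi^0(x),\phi^1(x)\in B_K(x)$ with the same image, and put $\phi^k_t(x)=t\phi^k(t^{-1}x)$ for $t\in G$ and $k=0,1$. The points $\phi_t^0(x)$ and $\phi_t^1(x)$ lie in $B_{tK}(x)$, have the same image, and are at $\rho_{tK}$-distance greater than $1$.

Let $L$ be adapted to both $(\sigma,1/8)$ and $(\rho,1/2)$. By \eqref{e:adapted}, for finite $\Omega$,
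\begin{align}
y\in B_\Omega(x)&\ \Longrightarrow\ \sigma_{G\setminus\Omega L}(x,y)\leq1/8,\label{e:L1}\\
\sigma_{\Omega L}(x,y)\leq1&\ \Longrightarrow\ \sigma_\Omega(x,y)\leq1/2.\label{e:L2}
\end{align}
Partition $X$ into $M$ \emph{cells} of diameter at most $1/4$ for both $\rho_K$ and $\sigma_{KL}$. Put $\eta=1/(16M^2)$ and let $S$ be adapted to $(\rho,\eta)$. For large $j$, the set $F=F_j$ contains disjoint sets $t_1KS,\dots,t_mKS$ with $m\geq\alpha|F|$, where $\alpha>0$ does not depend on $j$.

\smallskip
\emph{Step 2: an equivalence relation.} Choose $s_1(\tau(X),F)$ points of $X$ at mutual $\sigma_F$-distance greater than $1$. Sort these points $x$ according to the cells containing $g^{-1}x$ for $g\in FL^2\setminus FL$, and let $P$ be the largest group. Then
\begin{equation}\label{e:start}
|P|\geq M^{-|FL^2\setminus FL|}\,s_1(\tau(X),F).
\end{equation}
Put $W=\bigcup_{x\in P}B_F(x)$. By \eqref{e:L1}, any $x,y\in W$ satisfy $\sigma_{FL^2\setminus FL}(x,y)\leq1/2$. Together with \eqref{e:L2}, this shows that the conditions
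\[
\sigma_{FL^2}(x,y)\leq1\qquad\text{and}\qquad\sigma_{FL^2}(x,y)\leq1/2
\]
are equivalent for $x,y\in W$. They therefore define an equivalence relation on $W$. We write $[x]$ for the class of $x$. Points with the same image are equivalent, and distinct points of $P$ are not.

\smallskip
\emph{Step 3: the induction.} A \emph{chain} of length $i\leq m$ is a sequence $(x_0,\dots,x_i)$ with $x_0\in P$ and $x_l\in B_{t_lK}(x_{l-1})$ for $1\leq l\leq i$. Its terms lie in $W$ by Lemma~\ref{l:chain}. We shall construct sets $V_i^0,V_i^1\subset X$ at $\rho_{t_iK}$-distance at least $4\eta$ from each other, and sets $\PP_i$ of chains of length $i$, such that:
\begin{enumerate}[(1)]
\item for each $(x_0,\dots,x_i)\in\PP_i$ there is a word $w\in\{0,1\}^i$, necessarily unique, with $x_l\in V_l^{w_l}$ for $1\leq l\leq i$;
\item distinct chains of $\PP_i$ have distinct \emph{signatures} $([x_i],w)$;
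\item $|\PP_i|\geq(1+\frac1{2M^2})^i\,|P|$.
\end{enumerate}
Take $\PP_0=P$. Suppose that $\PP_{i-1}$ has been constructed, and write $n=|\PP_{i-1}|$ and $t=t_i$. For $p\in\PP_{i-1}$, denote by $x_p$ its last term and by $w_p$ its word. There is a subset $\QQ\subset\PP_{i-1}$ with $|\QQ|\geq n/M^2$ on which the cell of $t^{-1}x_p$ and the cell of $t^{-1}\phi_t^0(x_p)$ are both constant.

We claim that
\begin{equation}\label{e:inj}
p\mapsto([\phi_t^0(x_p)],w_p)\quad\text{is injective on }\QQ.
\end{equation}
Indeed, suppose that $p,q\in\QQ$ give the same value. For $g\in FL^2\setminus tKL$, we get $\sigma_g(x_p,x_q)\leq\frac18+\frac12+\frac18$ from \eqref{e:L1}. For $g\in tKL$, we have $\sigma_g(x_p,x_q)\leq\frac14$ by the choice of $\QQ$. So $[x_p]=[x_q]$, and $p=q$ by (2).

Fix $q\in\QQ$ and put $f(x)=\rho_{tK}(x,\phi_t^0(x_q))$. For all $p\in\QQ$, we have $f(\phi_t^0(x_p))\leq1/4$ and hence $f(\phi_t^1(x_p))>3/4$. The interval $(1/4,3/4)$ contains $2M^2$ disjoint open intervals of length $4\eta$. One of them, say $(r,r+4\eta)$, contains $f(x_p)$ for at most $n/(2M^2)$ chains $p\in\PP_{i-1}$. Put
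\[
V_i^0=\{f\leq r\},\qquad V_i^1=\{f\geq r+4\eta\}.
\]

The set $\PP_i$ consists of chains of two kinds. First, we extend every $p\in\PP_{i-1}$ with $x_p\in V_i^0\cup V_i^1$ by repeating its last term. This gives at least $n-n/(2M^2)$ chains. Their signatures are distinct, and they remain so when the last letter of the word is deleted.

Second, let $p\in\QQ$. Its extensions by $\phi^0_t(x_p)$ and by $\phi_t^1(x_p)$ have the signatures
\[
([\phi_t^0(x_p)],w_p0)\qquad\text{and}\qquad([\phi_t^0(x_p)],w_p1).
\]
These differ only in the last letter, so at most one of them belongs to a chain of the first kind. We add to $\PP_i$ one of the two extensions whose signature does not. By \eqref{e:inj}, the $|\QQ|$ chains added in this way have distinct signatures. Thus (1) and (2) hold, and $|\PP_i|\geq n+n/(2M^2)$, which gives (3).

\smallskip
\emph{Step 4: conclusion.} Let $x,x'$ be the last terms of two distinct chains of $\PP_m$. If their words differ in position $i$, then $\rho_{t_iK}(x,x')\geq4\eta-2\eta>\eta$ by Lemma~\ref{l:chain}. Otherwise $[x]\neq[x']$, so $\sigma_{FL^2}(x,x')>1$ and $\rho_{FL^3}(x,x')>1$. Therefore
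\[
s_\eta(X,FL^3)\geq|\PP_m|\geq\Bigl(1+\frac1{2M^2}\Bigr)^{\alpha|F|}|P|.
\]
By \eqref{e:start} and Lemma~\ref{l:boundary}, we obtain
\[
\ent_\FF(X)\geq\ent_\FF(\tau(X))+\alpha\log\Bigl(1+\frac1{2M^2}\Bigr).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:myhill}]
Suppose that $\tau$ is not surjective. Take $j$ large and choose $x$ with $|B_{F_j}(x)|=b(F_j)$. By Proposition~\ref{p:deficit}, $\tau$ is not injective on $B_{F_j}(x)$, so it is not pre-injective. If, on the other hand, $\tau$ is surjective, then it is not collapsing by Proposition~\ref{p:drop}, and Proposition~\ref{p:dichotomy}(ii) gives the second assertion.
\end{proof}

Theorem~\ref{t:goe} rests on the following more general statement.

\begin{theorem}\label{t:general}
Let $G$ be amenable and let $X$ be an expansive $G$-system with the insertion property and homogeneous growth. Then an endomorphism of $X$ is surjective if and only if it is not collapsing.
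\end{theorem}

\begin{proof}
A collapsing endomorphism is not surjective, by Proposition~\ref{p:drop}. Conversely, let $\tau$ be non-surjective. Apply Proposition~\ref{p:deficit} to a F\o lner net witnessing homogeneous growth. For large $j$ we get $|\tau(B_{F_j}(x))|<a(F_j)\leq|B_{F_j}(x)|$ for all $x$, so $\tau$ is collapsing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:goe}]
By Proposition~\ref{p:spec} and Theorem~\ref{t:general}, condition (a) means that $\tau$ is not collapsing. In view of Proposition~\ref{p:dichotomy}, it only remains to deduce (b) from this when $G$ is uncountable.

Let $H$ be a countable subgroup of $G$ which contains a specification set $\Delta$ for $\varepsilon=1/2$ and, for every $n\geq1$, a set adapted to $(\rho+\sigma,1/n)$. On each coset $tH$,
\begin{equation}\label{e:coset}
\rho_{tH}(x,y)\leq1\ \Longrightarrow\ \rho_{tH}(x,y)=\sigma_{tH}(x,y)=0.
\end{equation}
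Let $T$ be a set of representatives of these cosets. Since $tH\Delta=tH$, specification and \eqref{e:coset} show that, for any points $x_t\in X$, some $x\in X$ satisfies $\rho_{tH}(x,x_t)=0$ for all $t\in T$.

By Proposition~\ref{p:dichotomy}(i) and Baire's theorem, there is a point $u$ which lies in no $Z_K$ with $K\subset H$ finite. Choose $x$ with $\rho_{tH}(x,tu)=0$ for all $t\in T$. Suppose that two distinct points $y,y'$ homoclinic to $x$ have the same image, and take $t\in T$ with $\rho_{tH}(y,y')>0$. There are $v,v'\in X$ with
\[
\rho_H(v,t^{-1}y)=\rho_H(v',t^{-1}y')=\rho_{G\setminus H}(v,u)=\rho_{G\setminus H}(v',u)=0.
\]
These points are distinct, and they lie in $B_K(u)$ for some finite $K\subset H$. By \eqref{e:coset} we have $\sigma_G(v,v')=0$, that is, $\tau(v)=\tau(v')$. This contradicts the choice of $u$. So $\tau$ is injective on the class of $x$.
\end{proof}

The \emph{topological Markov property} \cite{bgl} is the following condition. For every $\varepsilon>0$ there is $\delta>0$ such that each finite $K\subset G$ lies in a finite $K'$ with this property: whenever $\rho_{K'\setminus K}(x,y)\leq\delta$, some $z\in X$ satisfies $\rho_{K'}(z,y)\leq\varepsilon$ and $\rho_{G\setminus K}(z,x)\leq\varepsilon$. The strong version, used in \cite{doucha}, requires $K'=KE$ with $E$ independent of $K$.

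\begin{proof}[Proof of Corollary~\ref{c:tmp}]
One implication is Theorem~\ref{t:myhill}. For the other, let $y\neq y'$ be homoclinic points with $\tau(y)=\tau(y')$. Take $\delta\leq1/4$ corresponding to $\varepsilon=1/4$, a finite set $K$ with $\rho_{G\setminus K}(y,y')\leq\delta/2$, and the associated set $K'$. Note that $\rho_K(y,y')>1$. Let $S$ be adapted to $(\sigma,1/2)$ and put
\[
U=\{x\in X:\rho_{K'\cup KS^2}(x,y)<\delta/2\}.
\]
For $x\in U$, there is $z$ with $\rho_K(z,y')\leq1/4$ and $\rho_{G\setminus K}(z,x)\leq1/4$. Then $z\in B_K(x)$, $z\neq x$ and $\rho_{KS^2}(z,y')\leq1/2$. By \eqref{e:adapted}, we have $\sigma_{G\setminus KS}(z,x)\leq1/2$ and
\[
\sigma_{KS}(z,x)\leq\sigma_{KS}(z,y')+\sigma_{KS}(y,x)\leq1.
\]
Hence $\tau(z)=\tau(x)$. Thus $U\subset Z_K$, so $\tau$ is collapsing by Proposition~\ref{p:dichotomy}(i). By Proposition~\ref{p:drop}, it is not surjective.
\end{proof}

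\section{Subshifts over $\Z^d$}\label{s:Zd}

\subsection{The divergent case}
An insertion controls only a small part of its window. We recover the rest by inserting again at all smaller scales.

\begin{proof}[Proof of Theorem~\ref{t:threshold}(i)]
Let $X$ insert at rate $R$, with constant $C$. By Theorem~\ref{t:general} and Proposition~\ref{p:dichotomy}, it suffices to show that $X$ has homogeneous growth. Let $h$ be the entropy of $X$. By subadditivity, $|X_P|\geq e^{h|P|}$ for every cube $P$, and $|P|^{-1}\log|X_P|\to h$ as $|P|\to\infty$.

For finite sets $D\subset K$, modifying a point of $B_K(x)$ inside $K\setminus D$ does not affect its restriction to $D$. Hence
\begin{equation}\label{e:super}
|B_K(x)|\geq|(B_K(x))_D|\;a(K\setminus D)\geq a(D)\,a(K\setminus D).
\end{equation}
Put $\Lambda_k=\{0,\dots,2^k-1\}^d$ and $u_k=2^{-kd}\log a(\Lambda_k)$ for $k\geq0$, and put $u_k=0$ for $k<0$. By \eqref{e:super}, the sequence $(u_k)$ is nondecreasing, with a limit $u\leq h$. Since $b(\Lambda_k)\leq|X_{\Lambda_k}|$, it is enough to prove that $u=h$.

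Suppose that $u<h$, and choose an integer $s\geq1$ with $h'=h(1+2^{-s})^{-d}>u$. Let $n_k$ be the largest power of $2$ with $CR(n_k)\leq2^k$. We consider only those $k$ which are so large that $n_k$ exists and is at least $2^s$.

Fix $x\in X$. Every pattern of $X$ on a cube of side $n_k$ appears in some element of $B_{\Lambda_k}(x)$, in one of at most $2^{kd}$ positions. So some cube $P\subset\Lambda_k$ of side $n_k$ satisfies $|(B_{\Lambda_k}(x))_P|\geq2^{-kd}e^{hn_k^d}$. This cube is covered by at most $(2^s+1)^d$ dyadic subcubes of $\Lambda_k$ of side $2^l=2^{-s}n_k$. One of them, say $D$, therefore satisfies
\[
\log|(B_{\Lambda_k}(x))_D|\geq h'|D|-kd.
\]
The set $\Lambda_k\setminus D$ is a disjoint union of cubes, with $2^d-1$ of side $2^i$ for each $i$ such that $l\leq i<k$. Moreover $\sum_{i<l}(2^d-1)2^{id}u_i\leq u|D|$. As $x$ was arbitrary, \eqref{e:super} gives
\[
2^{kd}u_k\geq(h'-u)2^{-sd}n_k^d-kd+\sum_{i<k}(2^d-1)2^{id}u_i.
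\]
The numbers $\lambda_r=(2^d-1)2^{-rd}$, $r\geq1$, have sum $1$, so this reads
\[
(h'-u)2^{-sd}\Bigl(\frac{n_k}{2^k}\Bigr)^d\leq\frac{kd}{2^{kd}}+\sum_{r\geq1}\lambda_r(u_k-u_{k-r}).
\]
Since $\sum_{k\in\Z}(u_k-u_{k-r})=ru$ and $\sum_r r\lambda_r<\infty$, we get $\sum_k(n_k/2^k)^d<\infty$.

Now the integers $n$ with $2^{k-1}<CR(n)\leq2^k$ are smaller than $2n_k$. They contribute at most $(4C)^d(n_k/2^k)^d$ to the series $\sum_n n^{d-1}/R(n)^d$. This series therefore converges, contrary to the hypothesis.
\end{proof}

\subsection{The convergent case}
Assume now that $\sum_n n^{d-1}/R(n)^d<\infty$. As $R$ is nondecreasing, $\sum_k(5^k/R(5^k))^d<\infty$. Call the positive multiples of $3$ \emph{types}. For each type $k$, let $\ell_k$ be the least power of $5$ which is at least $C_0R(\lceil5^{k-6}\rceil)$, where $C_0\geq1$ is so large that
\begin{equation}\label{e:sparse}
\sum_{k=3,6,9,\dots}(5^k/\ell_k)^d\leq1/2.
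\end{equation}
Then $\ell_k>5^k$, and $\ell_i$ divides $\ell_k$ for $i\leq k$.

For $k\geq0$, let $Q_k\subset\Z^d$ be the cube of side $5^k$ centered at the origin. The \emph{$k$-cubes} $v+Q_k$, $v\in5^k\Z^d$, form a partition of $\Z^d$ which refines the partition into $(k+1)$-cubes. A \emph{zone of type $k$} is a $k$-cube $v+Q_k$ with $v\in\ell_k\Z^d$. Its \emph{core} is $v+Q_{k-1}$, and the rest is its \emph{shell}. Its \emph{flags} are the sites of the shell which lie in no zone of smaller type. Up to translation, all zones of type $k$ contain the same arrangement of smaller zones, and so have the same flags.

The zones of a type $i<k$ cover a proportion $(5^i/\ell_i)^d$ of the shell if $\ell_i\leq5^{k-1}$, and they miss the shell otherwise. By \eqref{e:sparse}, the number of flags is at least $\frac12(5^d-1)|Q_{k-1}|\geq2|Q_{k-1}|$. Put $\Sigma=\{0,1,*\}$. We can thus fix an injection $p\mapsto\kappa_p$ from the $\Sigma$-valued patterns on the core to the nonzero $\{0,1\}$-valued patterns on the shell which vanish outside the flags.

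A pattern on a union of $k$-cubes is \emph{$k$-pure} if, on each of them, it is either constantly $*$ or $\{0,1\}$-valued. Define $\pi\colon\Sigma\to\{0,1\}$ by $\pi(0)=\pi(*)=0$ and $\pi(1)=1$. A \emph{move} in a zone of type $k$ has as its parameter a $(k-3)$-pure pattern $p$ on the core. It acts on $x\in\Sigma^{\Z^d}$ by writing $p$ on the core and $\pi\circ x+\kappa_p\pmod 2$ on the shell.

A \emph{program} is a finite set of moves, at most one in each zone. We run it by starting from the configuration $e$ which is constantly $*$ and performing the moves in decreasing order of type. Moves of the same type concern disjoint zones, so the output is well defined. Let $W\subset\Sigma^{\Z^d}$ be the set of all outputs. By \emph{stage $k$} of a run we mean the configuration obtained after all moves of types greater than $k$. For every type $k$, stage $k$ is $k$-pure.

\begin{lemma}\label{l:decode}
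The map $w\mapsto\pi\circ w$ is injective on $W$.
\end{lemma}

\begin{proof}
Given two distinct programs, choose a zone of maximal type $k$ in which they differ. The two runs have the same stage $k$. Since the $\kappa_p$ are nonzero and distinct, after the moves of type $k$ the images under $\pi$ differ at some flag of this zone. Later moves do not touch that flag.
\end{proof}

We record the position of the zones in an additional Toeplitz layer. Let $\nu(m)\in\{0,1\}$ be the parity of the $5$-adic valuation of $m\in\Z\setminus\{0\}$, and let $\nu(0)=0$. Put $z(v)=(\nu(v_1),\dots,\nu(v_d))$ for $v\in\Z^d$. Let $X$ be the smallest subshift over the alphabet $\{0,1\}^d\times\Sigma$ which contains $\{z\}\times W$.

\begin{lemma}\label{l:rate}
The subshift $X$ inserts at rate $R$.
\end{lemma}

\begin{proof}
Consider a pattern of $X$ on a cube of side $n$. It appears on some cube $P$ in $(z,w)$, where $w$ is the output of a program $\omega$. Let $k$ be the least type with $5^k\geq n$. Then $\ell_{k+3}\leq5C_0R(n)$. We show that the pattern can be inserted in any configuration of $X$ within any cube $K$ of side at least $27\ell_{k+3}$. The configurations for which this holds for all such $K$ form a closed invariant set. So it suffices to treat $(z,w')$, where $w'$ is the output of a program $\omega'$.

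Let $P^+$ be the union of the $k$-cubes meeting $P$. It lies in a cube $P'$ of side $5^{k+1}$, and $P'$ contains exactly one point $c$ of $5^{k+1}\Z^d$. Among any $25$ consecutive multiples of $\ell_{k+3}$, the function $\nu$ takes both values. Hence $K$ contains a zone $Q$ of type $k+3$ whose center $v$ satisfies $z(v)=z(c)$. Let $T$ be the translation by $v-c\in5^{k+1}\Z^d$. It has the following properties.
\begin{itemize}
\item It preserves the family of $k$-cubes and maps $P'$ into the core of $Q$.
\item We have $z\circ T=z$ on $P'$. Indeed, each coordinate of a point of $P'$ either equals that of $c$ or is not divisible by $5^{k+1}$.
\item It maps each zone of type $i\leq k$ contained in $P^+$ to a zone of type $i$. This is clear if $\ell_i\leq5^{k+1}$. Otherwise the center of the zone is $c$, which is sent to $v$.
\end{itemize}

Remove from $\omega'$ all moves in zones contained in $Q$, including $Q$ itself. Add a move in $Q$ whose parameter is $k$-pure and carries, on $T(P^+)$, the translate of the restriction to $P^+$ of stage $k$ of $\omega$. Add also the translates by $T$ of the moves of $\omega$ of types at most $k$ located in $P^+$. The output $w''$ of the new program agrees with $w'$ outside $Q$, and $w''\circ T=w$ on $P^+$. So $(z,w'')$ is the required configuration.
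\end{proof}

\begin{lemma}\label{l:class}
If $(z',x)\in X$ is homoclinic to $(z,e)$, then $x\in W$.
\end{lemma}

\begin{proof}
Write $(z',x)$ as the limit of $(z(v_n+\cdot),w_n(v_n+\cdot))$, with $v_n\in\Z^d$ and $w_n\in W$. After passing to a subsequence, $v_n$ converges $5$-adically to some $\theta$. Suppose that a coordinate of $\theta$ is nonzero, with valuation $r$. Adding to it an integer of valuation $r+1$ leaves its valuation equal to $r$. So $z'$ and $z$ differ at every site whose corresponding coordinate has valuation $r+1$. There are infinitely many such sites, a contradiction. Hence $\theta=0$.

Choose a type $k$ such that $x$ equals $*$ outside $Q_{k-1}$. For large $n$, we have $v_n\in\ell_k\Z^d$ and $w_n(v_n+\cdot)=x$ on $Q_k$. Fix such an $n$ and a program with output $w_n$. The flags of the zone $v_n+Q_k$ carry $*$ in $w_n$. If stage $k$ were $\{0,1\}$-valued on this zone, its flags would remain so until the end of the run. By purity, stage $k$ is therefore constantly $*$ on the zone. Keep only the moves in the zones contained in $v_n+Q_k$ and translate them by $-v_n$. The resulting program has output $x$.
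\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}(ii)]
The subshift $X$ inserts at rate $R$ by Lemma~\ref{l:rate}. Let $y\in\{0,1\}^{\Z^d}$. For each type $k$, a single move in the zone $Q_k$ produces an element of $W$ which agrees with $y$ on $Q_{k-1}$. Hence $(z,y)\in X$. It follows that the map
\[
\tau(z',x)=(z',\pi\circ x)
\]
sends $\{z\}\times W$ into $X$, and so defines a cellular automaton on $X$. It is not surjective, because $*$ does not appear in its image. By Lemmas~\ref{l:decode} and~\ref{l:class}, it is injective on the homoclinicity class of $(z,e)$. Thus it satisfies (b), and hence also (c) and (d) by Proposition~\ref{p:dichotomy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgl} S.~Barbieri, F.~Garc\'ia-Ramos and H.~Li, \emph{Markovian properties of continuous group actions: algebraic actions, entropy and the homoclinic group}, Adv. Math. 397 (2022); arXiv:1911.00785.

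\bibitem{bartholdi} L.~Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem} (with an appendix by D.~Kielak), J. Eur. Math. Soc. 21 (2019).

\bibitem{bertrand} A.~Bertrand, \emph{Specification, synchronisation, average length}, in Coding theory and applications, Lecture Notes in Comput. Sci. 311, Springer, 1988.

\bibitem{cc} T.~Ceccherini-Silberstein and M.~Coornaert, \emph{The Myhill property for strongly irreducible subshifts over amenable groups}, Monatsh. Math. 165 (2012); arXiv:1004.2422.

\bibitem{cc-uniform} T.~Ceccherini-Silberstein and M.~Coornaert, \emph{Expansive actions with specification on uniform spaces, topological entropy, and the Myhill property}, J. Dyn. Control Syst. 27 (2021); arXiv:1905.02740.

\bibitem{cms} T.~Ceccherini-Silberstein, A.~Mach\`i and F.~Scarabotti, \emph{Amenable groups and cellular automata}, Ann. Inst. Fourier 49 (1999).

\bibitem{doucha} M.~Doucha, \emph{Garden of Eden and weakly periodic points for certain expansive actions of groups}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2110.04178.

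\bibitem{fiorenzi-sofic} F.~Fiorenzi, \emph{The Garden of Eden theorem for sofic shifts}, Pure Math. Appl. 11 (2000).

\bibitem{fiorenzi-strongly} F.~Fiorenzi, \emph{Cellular automata and strongly irreducible shifts of finite type}, Theoret. Comput. Sci. 299 (2003).

\bibitem{huang} B.~Huang, \emph{Proximal Myhill-type theorems for $m$-expansive amenable semigroup actions}, arXiv:2611.11161.

\bibitem{li} H.~Li, \emph{Garden of Eden and specification}, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1708.09012.

\bibitem{lind-marcus} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem{moore} E.~F. Moore, \emph{Machine models of self-reproduction}, Proc. Sympos. Appl. Math. 14, Amer. Math. Soc., 1962.

\bibitem{myhill} J.~Myhill, \emph{The converse of Moore's Garden-of-Eden theorem}, Proc. Amer. Math. Soc. 14 (1963).

\bibitem{weiss} B.~Weiss, \emph{Sofic groups and dynamical systems}, Sankhy\=a Ser. A 62 (2000).

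\end{thebibliography}
\end{document}
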